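# Explicit Reed–Solomon Codes against Insertions and Deletions via Exponential Sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give two explicit families of Reed–Solomon (RS) codes over small fields that correct insertions and deletions. The first is a full-length code over any large prime field $\mathbb F_p$. For every fixed $\gamma>0$, it corrects a $1-\gamma$ fraction of such errors at dimension $p\cdot\exp(-O(\sqrt{\log p}))=p^{1-o(1)}$. The second has arbitrary length $n$ and dimension $k$ and lives over a field of size $n^{O(1/\varepsilon)}$. Its codewords are determined by any $O_\varepsilon(k^{1+\varepsilon})$ of their symbols, even when these arrive in unknown order, whereas $2k-1$ symbols are always necessary. To our knowledge, no earlier explicit RS code over a field of polynomial size corrected a constant fraction of insertions and deletions at dimension $n^{\Omega(1)}$. We do not reach constant rate.

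Our starting point is the method of Con, Shutty, Tamo and Wootters for repairing RS codes, which combines partitions into arithmetic progressions with bounds on exponential sums. We add a degree reduction that lets the Weil bound be used far beyond dimension $\sqrt p$.

## 1 Introduction

Reed–Solomon codes have the best possible resistance to substitutions and erasures. Much less is known about their behavior when symbols are inserted or deleted, so that the receiver no longer knows the position of each symbol. We call these *insdel errors*. The order of the evaluation points plays no role for substitutions, but for insdel errors it is decisive.

**Definition 1.1.** Let $\alpha_1,\dots,\alpha_n$ be distinct elements of $\mathbb F_q$, taken in this order. The corresponding $[n,k]_q$ *RS code* consists of the words $(f(\alpha_1),\dots,f(\alpha_n))$, where $f\in\mathbb F_q[X]$ and $\deg f<k$. It is *full-length* if $n=q$.

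The most familiar orderings are as bad as possible. If $\alpha_i=i$, the codewords of $X$ and $X+1$ become equal after one deletion from each. Geometric progressions fail in the same way.

The limit for good orderings is the *half-Singleton bound*: a linear $[n,k]$ code with $n\ge 2k-1$ corrects at most $n-2k+1$ insdel errors [3, 7].

### 1.1 Explicit Codes over Small Fields

Con, Guo, Li and Zhang [6] proved that random RS codes approach this bound over fields of linear size. Explicit constructions are far behind. For $k=2$ there is an optimal one over a field of size $O(n^3)$ [8]. For general $k$, the construction of Con, Shpilka and Tamo [7] is optimal but uses a field of size $n^{k^{O(k)}}$.

This leaves a basic problem: construct explicit RS codes of large dimension, over fields of polynomial size, that correct a constant fraction of insdel errors. We solve it for dimensions up to $n^{1-o(1)}$, with the smallest possible field.

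| | Dimension | Field size | Insdel errors | Remarks |
|---|---|---|---|---|
| [7] | $k$ | $n^{k^{O(k)}}$ | $n-2k+1$ | Explicit |
| [8] | $2$ | $O(n^3)$ | $n-3$ | Explicit |
| [6] | $k$ | $n+O_\varepsilon(k)$ | $(1-\varepsilon)n-2k+1$ | Random |
| [1] | Fixed $k$ | $n$ | $n/(10k)$ | Existence |
| [16] | $Rn$ | $n^{O_{R,\varepsilon}(1)}$ | $(1-\varepsilon)n-2k+1$ | Random, allows permutations |
| Theorem 4.1 | $n^{1-o(1)}$ | $n$ | $(1-o(1))n$ | Explicit, $n$ prime |
| Theorem 5.1 | $k$ | $n^{O(1/\varepsilon)}$ | $n-O_\varepsilon(k^{1+\varepsilon})$ | Explicit, allows permutations |

*Table 1: RS codes of length $n$ against insdel errors.*

### 1.2 Our Results

Our first result is an ordering of $\mathbb F_p$ given by a closed formula.

**Theorem** (informal, see Theorem 4.1)**.** Let $\nu$ be the least prime not dividing $p-1$. Order $\mathbb F_p$ by $\alpha_i=(1+1/i)^\nu$ for $1\le i<p$ and $\alpha_p=1$. The resulting $[p,k]_p$ RS code corrects $(1-\gamma)p$ insdel errors whenever
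$$k\le p\cdot\exp\Big(-C\sqrt{\log p\cdot\log(1/\gamma)}\Big),$$
where $C$ is an absolute constant.

The proof builds on an idea from a different problem. To repair RS codes over prime fields, Con, Shutty, Tamo and Wootters [9] partition $\mathbb F_p$ into arithmetic progressions. If their scheme failed, the values of some rational function would crowd into a short progression. That would make an exponential sum large, contradicting the Weil bound or a bound on Kloosterman sums.

We apply this reasoning to *positions*. Cut the positions of two codewords into intervals. A common subsequence is monotone, so its pairs of matched positions crowd into a few products of intervals. Our evaluation points are built from the inverses $1/i$, as in a Kloosterman sum. The matched pairs therefore lie on an algebraic curve that contains no useful line, and the Weil bound forbids the crowding.

That curve has degree about $k$, so the argument by itself needs $k$ to be a small power of $p$. Our main new step shows that many of the matched pairs lie on a curve of degree only $O(\sqrt{\log p})$. We apply the Weil bound to this smaller curve.

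The same step gives a second result, in which the adversary may also permute the symbols.

**Theorem** (informal, see Theorem 5.1)**.** For every $\varepsilon\in(0,1)$ and all $k<n$, there is an explicit $[n,k]$ RS code over a field of size $n^{O(1/\varepsilon)}$ that corrects an arbitrary permutation followed by $n-O_\varepsilon(k^{1+\varepsilon})$ insdel errors.

Both theorems say that the transmitted codeword is uniquely determined. We make no claim about efficient decoding.

### 1.3 Related Work

**Insertions and deletions.** Beelen, Con, Gruica, Montanucci and Yaakobi [1] studied full-length RS codes. In addition to the existence result in Table 1, they showed that for $k=2$ almost every ordering corrects a $1-\gamma$ fraction of insdel errors. They also constructed codes of rate $1/2$, over fields of size $O(k^4)$, that correct a single error.

**Permutations.** Con [5] considered a permutation followed by insdel errors, with an application to anonymous secret sharing. He attained the half-Singleton bound over exponentially large fields. Zhang, Sun, Zhang and Ge [16] showed that random codes approach it over fields of polynomial size. Explicit two-dimensional codes in this model are treated in [16, 14].

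**Techniques.** Counting the points of a curve in a box with Bombieri's form of the Weil bound is standard; see, for example, [4]. Lemma 3.1 is the Wronskian argument that Guruswami and Kopparty [11] used for subspace designs. We use it by producing many functions of high order at each of several poles, a strategy borrowed from Corvaja and Zannier [10]. Lemma 3.3 is in the spirit of Castelnuovo's genus bound. Interpolating in several correlated functions is familiar from Parvaresh and Vardy [13].

### 1.4 Organization

Section 2 contains the preliminaries, and Section 3 proves the degree reduction. Section 4 constructs the full-length codes, and Section 5 handles permutations. Section 6 lists open problems.

## 2 Preliminaries

Throughout, $p$ is a prime and $K$ is an algebraic closure of $\mathbb F_p$. We identify $\mathbb F_p$ with $\{0,\dots,p-1\}$ and write $e_p(x)=\exp(2\pi\sqrt{-1}\,x/p)$. Logarithms are natural, and constants in $O(\cdot)$ are absolute unless a subscript is shown.

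A polynomial has *bidegree* $(a,b)$ if it has degree $a$ in $x$ and degree $b$ in $y$. By Bézout's theorem, coprime polynomials of bidegrees at most $(a,b)$ and $(a',b')$ have at most $ab'+a'b$ common zeros in $K^2$.

A *matching* is a set of pairs in $\mathbb F_p^2$ with distinct first coordinates and distinct second coordinates. A *chain* is a matching that can be listed so that both coordinates increase.

We use two standard criteria [12, 5].

- A code of length $n$ corrects $t$ insdel errors if no two distinct codewords have a common subsequence of length $n-t$.
- It corrects a permutation followed by $t$ insdel errors if any two distinct codewords share fewer than $n-t$ symbols, counted as multisets.

### 2.1 Exponential sum bounds

We need the Weil bound for linear phases along a plane curve.

**Theorem 2.1** (Bombieri [2, Theorem 6])**.** Let $H\in\mathbb F_p[x,y]$ be absolutely irreducible of total degree $D$, where $2\le D<p$. For every nonzero $(a,b)\in\mathbb F_p^2$,
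$$\Bigg|\sum_{\substack{(\xi,\eta)\in\mathbb F_p^2\\ H(\xi,\eta)=0}}e_p(a\xi+b\eta)\Bigg|=O(D^2\sqrt p).$$

### 2.2 Common Subsequences via Arithmetic Progressions

The matched positions of a common subsequence form a chain. The following lemma is the counterpart, for chains, of the argument in [9].

**Lemma 2.2.** Let $H\in K[x,y]$ be irreducible of total degree $D$, where $2\le D<p$. Any chain contains $O(D^2p^{3/4}\log^2p)$ zeros of $H$.

*Proof.* Scale $H$ so that one of its coefficients is $1$. Suppose first that $H\notin\mathbb F_p[x,y]$. Raising its coefficients to the power $p$ gives a coprime polynomial with the same zeros in $\mathbb F_p^2$. There are then at most $D^2$ such zeros.

Now let $H\in\mathbb F_p[x,y]$. It has at most $Dp$ zeros in $\mathbb F_p^2$. Partition $\mathbb F_p$ into at most $\lceil p^{1/4}\rceil$ intervals, each of length at most $\lceil p^{3/4}\rceil$.

The indicator function of an interval $I$ equals $\sum_a c_a e_p(ax)$, where $c_0=|I|/p$ and $\sum_a|c_a|=O(\log p)$. Expand the indicators of two parts $I,J$ in this way, and apply Theorem 2.1 to every nonzero frequency. The number of zeros of $H$ in $I\times J$ is at most
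$$\frac{|I||J|}{p^2}\cdot Dp+O(D^2\sqrt p\log^2p)=O(D^2\sqrt p\log^2p).$$
Along a chain, the indices of both parts are nondecreasing. Hence a chain meets fewer than $2\lceil p^{1/4}\rceil$ of the boxes $I\times J$. ∎

A long chain also contains many translates of a single short pattern.

**Lemma 2.3.** Let $0<\gamma\le1/2$, and let $m$ be an integer with $2\le m\le\gamma p/4$. Let $\Gamma$ be a chain with at least $\gamma p-1$ pairs. There are integers $0=a_1<\dots<a_m<p$ and $0=b_1<\dots<b_m<p$, and a set $Z\subseteq\Gamma$ with
$$|Z|\ge\frac{\gamma p}{2}\Big(\frac{\gamma}{22}\Big)^{2m},$$
such that $(\xi+a_j,\eta+b_j)\in\Gamma$ for all $(\xi,\eta)\in Z$ and all $j$.

*Proof.* A *window* is a run of $m$ consecutive pairs of $\Gamma$. Its *span* is the total increase of the two coordinates from its first pair to its last. There are at least $\gamma p-m\ge3\gamma p/4$ windows, and their spans sum to less than $2mp$. So at least $\gamma p/2$ windows have span at most $W=\lfloor8m/\gamma\rfloor$.

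Up to translation, such a window is specified by two $(m-1)$-subsets of $\{1,\dots,W\}$. There are at most $\binom{W}{m-1}^2\le(22/\gamma)^{2m}$ possibilities. Let $Z$ consist of the first pairs of the windows with the most frequent one. ∎

## 3 Degree reduction using Wronskians

In both constructions, a matched pair will satisfy $m$ equations $z_j(x)=w_j(y)$, where the functions $z_j$ have their poles at different points. We show that a large set of such pairs has many members on a curve of degree $O(m)$.

The first lemma is proved in Appendix A.

**Lemma 3.1.** Let $U\subseteq K[x]$ be a subspace of dimension $M\ge1$ whose elements have degree at most $E<p$. Let $P_1,\dots,P_m\in K$ be distinct, and let $r\ge0$ be an integer. Suppose that, for each $j$, the elements of $U$ divisible by $(x-P_j)^r$ form a subspace of dimension at least $M/2$. Then $M>r-2E/m$.

It implies that functions with distinct poles have many independent monomials. For a vector $b$ of nonnegative integers, write $z^b=\prod_jz_j^{b_j}$.

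**Lemma 3.2.** Let $m\ge50$, and let $P_1,\dots,P_m\in K$ be distinct. Let $z_j=f_j(1/(x-P_j))$, where every $f_j\in K[X]$ has degree exactly $d\ge1$. Assume that $5md^{1+17/m}<p$. Then there is a vector $a$ of positive integers such that $E=d\sum_ja_j$ satisfies
$$m\le E\le5md^{1+17/m},$$
and at least $2E/m$ of the monomials $z^b$ with $0\le b\le a$ are linearly independent over $K$.

*Proof.* We maintain a vector $a$ and a space $V$ spanned by monomials $z^b$ with $b\le a$. Put
$$s=\sum_ja_j,\qquad E=ds,\qquad A(x)=\prod_j(x-P_j)^{da_j}.$$
The space $A\cdot V$ consists of polynomials of degree at most $E$. In particular, $\dim V\le ds+1$.

Start with $a=(1,\dots,1)$ and $V=K$. At each step let $t=\lceil4s/m\rceil$, which is at most $5s/m$. If some $j$ satisfies
$$\dim(V+z_j^tV)>\tfrac32\dim V,$$
replace $V$ by $V+z_j^tV$ and increase $a_j$ by $t$. Otherwise stop.

After $i$ steps we have $s\le m(1+5/m)^i$. Since $m\ge50$,
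$$(3/2)^i\le\dim V\le2dm\,(11/10)^i,$$
so $i\le3.3\log(2dm)$. The process therefore stops, and at that point
$$s\le m\exp(5i/m)\le m(2dm)^{17/m}\le5md^{17/m}.$$
This gives the bounds on $E$. In particular, $E<p$.

Let $M=\dim V$ at the end. For every $j$, the stopping rule gives $\dim(V\cap z_j^tV)\ge M/2$. Hence the space $\{v\in V:z_j^tv\in V\}$ has dimension at least $M/2$.

For $v$ in this space, $Az_j^tv$ is a polynomial, while $z_j^t$ has a pole of order $dt$ at $P_j$. Thus $(x-P_j)^{dt}$ divides $Av$. Apply Lemma 3.1 to $U=A\cdot V$ with $r=dt\ge4E/m$. It gives $M>2E/m$. ∎

The next lemma turns this independence into a curve of small degree.

**Lemma 3.3.** Let $E\ge m\ge1$ and $M\ge2E/m$ be integers. Let $u_1,\dots,u_M\in K[x]$ and $v_1,\dots,v_M\in K[y]$ have degree at most $E$, with the $u_i$ linearly independent. Let $Z$ be a matching with $|Z|\ge4m^2E$. Suppose that for each $(\xi,\eta)\in Z$ there is $c\ne0$ such that $v_i(\eta)=c\,u_i(\xi)$ for all $i$.

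Then there is an irreducible $H\in K[x,y]$, with $1\le\deg_xH\le m$ and $1\le\deg_yH\le2m$, that vanishes at no fewer than $|Z|/(2m)$ points of $Z$.

*Proof.* The $v_i$ are linearly independent. Indeed, a relation among them makes the same combination of the $u_i$ vanish at $|Z|>E$ points.

For $T\ge0$, let $\mathcal P_T$ be the space of tuples $r=(r_1,\dots,r_M)$ of polynomials in $x$ of degree at most $T$. Define
$$\mathcal S_T=\Big\{r\in\mathcal P_T:\sum_ir_iu_i=0\Big\},\qquad R_r(x,y)=\sum_ir_i(x)v_i(y).$$
The codimension of $\mathcal S_T$ in $\mathcal P_T$ is at most $E+T+1$. For $r\in\mathcal S_T$, the polynomial $R_r$ vanishes on $Z$, and it is nonzero if $r\ne0$.

*Finding the curve.* We have $M(m+1)\ge2E+2>E+m+1$, so there is a nonzero $r\in\mathcal S_m$. The polynomial $R_r$ has bidegree at most $(m,E)$.

Its factors of the form $y-\eta$ cover at most $E$ points of $Z$. It has at most $m$ irreducible factors that involve $x$. So one of these, $H$, vanishes at $N$ points of $Z$, where
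$$N\ge\frac{|Z|-E}{m}\ge\max\Big\{\frac{|Z|}{2m},\,3mE\Big\}.$$
Put $h=\deg_yH$. Then $h\le E$, and $h\ge1$ because $Z$ is a matching and $N>1$.

It remains to show that $h\le2m$. Let $\rho$ be the dimension over $K(x)$ of the span of $v_1,\dots,v_M$ in $K(x)[y]/(H)$. We bound $\rho$ from both sides.

*Upper bound.* Take $T=\lceil2mE/h\rceil-1$. For $r\in\mathcal S_T$, the polynomials $R_r$ and $H$ have at least $N\ge3mE>Th+mE$ common zeros. By Bézout's theorem, $H$ divides $R_r$.

The $K$-linear map $r\mapsto R_r\bmod H$ on $\mathcal P_T$ therefore vanishes on $\mathcal S_T$, so its rank is at most $E+T+1$. Its rank is also at least $\rho(T+1)$. Hence
$$\rho\le1+\frac{E}{T+1}\le1+\frac{h}{2m}.$$

*Lower bound.* Let $\xi\in K$ be such that $H(\xi,y)$ has degree $h$; this excludes finitely many values. The remainders of the $v_i$ modulo $H(\xi,y)$ are the specializations of their remainders modulo $H$. They span a space of dimension at most $\rho$, since rank cannot increase under specialization.

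Since $H$ is irreducible and involves $x$, any given $\eta$ is a root of $H(\xi,y)$ for only finitely many $\xi$. We can thus choose $\lfloor E/h\rfloor+1$ admissible values of $\xi$ for which the polynomials $H(\xi,y)$ are pairwise coprime. Their product has degree greater than $E$, so no nonzero combination of the $v_i$ is divisible by all of them. Therefore
$$M\le\rho\,(\lfloor E/h\rfloor+1)\le2\rho E/h,$$
which gives $\rho\ge h/m$.

Together, the two bounds give $h/m\le1+h/(2m)$, that is, $h\le2m$. ∎

**Proposition 3.4.** Let $m\ge50$ and $\Delta\ge1$ be integers. Let $P_1,\dots,P_m\in K$ be distinct, and let $Q_1,\dots,Q_m\in K$ be distinct. Let $f_1,\dots,f_m\in K[X]$ have a common degree between $1$ and $\Delta$, and let the same hold for $g_1,\dots,g_m$. Put
$$z_j(x)=f_j\Big(\frac1{x-P_j}\Big),\qquad w_j(y)=g_j\Big(\frac1{y-Q_j}\Big).$$
Let $Z\subseteq\mathbb F_p^2$ be a matching such that, for all $(\xi,\eta)\in Z$ and all $j$, the values $z_j(\xi)$ and $w_j(\eta)$ are defined and equal. Suppose that
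$$|Z|\ge20m^3\Delta^{1+17/m}.$$
Then there is an irreducible $H\in K[x,y]$, of degree between $1$ and $2m$ in each variable, such that:

1. $H$ vanishes at no fewer than $|Z|/(2m)$ points of $Z$;
2. $z_j(x)=w_j(y)$ in the function field of the curve $H=0$, for every $j$.

*Proof.* By symmetry, assume that $d=\deg f_j\ge\deg g_j$. Since $|Z|\le p$, we have $5md^{1+17/m}<p$. Lemma 3.2 provides $a$, $E$ and independent monomials $z^{b^{(1)}},\dots,z^{b^{(M)}}$ with $M\ge2E/m$. Set
$$u_i=z^{b^{(i)}}\prod_j(x-P_j)^{da_j},\qquad v_i=w^{b^{(i)}}\prod_j(y-Q_j)^{da_j}.$$
These are polynomials of degree at most $E$. At each point of $Z$, the vectors $(u_i(\xi))_i$ and $(v_i(\eta))_i$ differ by a nonzero scalar factor. Moreover, $|Z|\ge4m^2E$. Lemma 3.3 now gives $H$ and the first assertion.

The numerator of $z_j(x)-w_j(y)$ has bidegree at most $(\Delta,\Delta)$. It shares at least $|Z|/(2m)>4m\Delta$ zeros with $H$, so $H$ divides it. ∎

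## 4 Full-length codes using the Weil bound

Let $p$ be an odd prime, and let $\nu$ be the least prime not dividing $p-1$. The product of the primes below $\nu$ divides $p-1$, so $\nu=O(\log p)$. Define
$$\alpha_i=(1+1/i)^\nu\quad(1\le i\le p-1),\qquad\alpha_p=1.\tag{1}$$
The elements $1+1/i$ range over $\mathbb F_p\setminus\{1\}$. Raising to the power $\nu$ permutes $\mathbb F_p$ and fixes $1$. Hence (1) lists every element of $\mathbb F_p$ once.

**Theorem 4.1.** There is an absolute constant $C$ with the following property. Let $0<\gamma\le1/2$ and
$$1\le k\le p\cdot\exp\Big(-C\sqrt{\log p\cdot\log(1/\gamma)}\Big).$$
In the $[p,k]_p$ RS code defined by (1), every common subsequence of two distinct codewords has length less than $\gamma p$. In particular, the code corrects $\lfloor(1-\gamma)p\rfloor$ insdel errors.

*Proof.* Put $\Lambda=\sqrt{\log p\cdot\log(1/\gamma)}$ and $m=\lceil(\log p)/\Lambda\rceil$. The implied constants below do not depend on $C$, which we take sufficiently large.

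Since $k\ge1$, we have $\Lambda\le(\log p)/C$, and so $m\ge C\ge50$. We also have $p^{1/m}\le\exp(\Lambda)$ and $\gamma^{-m}\le\exp(2\Lambda)$. As $\gamma\le1/2$, each of $(22/\gamma)^{m}$, $m$, $\nu$ and $\log p$ is at most $\exp(O(\Lambda))$. It follows that
$$m\le\gamma p/4,\qquad k\le\gamma p,\qquad\nu k<p.$$

Suppose that $f\ne g$ have degree less than $k$ and that their codewords have a common subsequence of length at least $\gamma p$. If one of them were constant, the other would take that value at most $k-1$ times. So both are nonconstant. Set
$$F(X)=f((1+X)^\nu),\qquad G(X)=g((1+X)^\nu).$$
Position $p$ can occur only in the last matched pair. Discarding that pair, we get a chain $\Gamma$ of at least $\gamma p-1$ pairs $(\xi,\eta)$ with nonzero coordinates and $F(1/\xi)=G(1/\eta)$.

*Reducing the degree.* Lemma 2.3 gives offsets $a_j,b_j$ and a chain $Z\subseteq\Gamma$ with $|Z|\ge p\exp(-O(\Lambda))$. Every $(\xi,\eta)\in Z$ satisfies
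$$F\Big(\frac1{\xi+a_j}\Big)=G\Big(\frac1{\eta+b_j}\Big)\qquad(1\le j\le m).$$
Take $P_j=-a_j$, $Q_j=-b_j$ and $\Delta=\nu k$. For large $C$,
$$20m^3\Delta^{1+17/m}\le k\exp(O(\Lambda))\le|Z|.$$
Proposition 3.4 thus gives an irreducible $H$ of total degree at most $4m<p$. It vanishes at $p\exp(-O(\Lambda))$ or more points of the chain $Z$.

*Applying the Weil bound.* If $H$ had total degree at least $2$, Lemma 2.2 would bound the number of these points by $p^{3/4}\exp(O(\Lambda))$. Since $\Lambda\le(\log p)/C$, this is impossible for large $C$. So $H$ defines a line $y=ux+v$ with $u\ne0$.

*Excluding lines.* The second assertion of Proposition 3.4, with $j=1$, gives
$$F(1/x)=G(1/(ux+v)).$$
Comparing poles shows that $v=0$. Hence $F(X)=g((1+X/u)^\nu)$.

Let $\zeta\ne1$ be a $\nu$th root of unity in $K$. The two expressions for $F$ show that it is invariant under both substitutions
$$X\mapsto\zeta X+(\zeta-1),\qquad X\mapsto\zeta X+(\zeta-1)u.$$
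It is therefore invariant under translation by $(\zeta-1)(u-1)$. A nonconstant polynomial of degree less than $p$ is not invariant under any nonzero translation, since it would take one value $p$ times. So $u=1$. This gives $F=G$ and then $f=g$, a contradiction. ∎

**Remark 4.2.** For fixed $\gamma$, the dimension may be as large as $p\exp(-O_\gamma(\sqrt{\log p}))$. For $k\le p^{1-\varepsilon}$ and large $p$, the code corrects all but $p^{1-\Omega(\varepsilon^2)}$ of its length in insdel errors. To obtain an arbitrary length $n$, take a prime $p\in[n,2n]$ and keep the first $n$ coordinates. This cannot lengthen a common subsequence.

**Example.** Inversion alone would not suffice. With the points $\alpha_i=1/i$, the codewords of $X$ and $2X$ match position $i$ with position $2i$ for every $i\le(p-1)/2$. This chain lies on the line $y=2x$. The outer map in (1) is there to exclude such lines.

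## 5 Codes against permutations using Frobenius conjugates

In Section 4, the $m$ equations came from neighboring symbols. A permutation destroys these neighborhoods. Over an extension field, however, a single match yields $m$ conjugate equations. This also removes the loss in Lemma 2.3, and no exponential sum is needed.

**Theorem 5.1.** Let $m\ge50$, let $p\ge n$ be a prime, and let $\theta\in\mathbb F_{p^m}$ have degree $m$ over $\mathbb F_p$. Consider the $[n,k]_{p^m}$ RS code with evaluation points
$$\alpha_i=\frac1{i-\theta}\qquad(1\le i\le n).$$
Any two distinct codewords share fewer than $20m^3k^{1+17/m}$ symbols, counted as multisets.

We may take $p\le2n$, and $\theta$ can be found deterministically in time polynomial in $p$ and $m$ [15]. The choice $m=\max\{50,\lceil17/\varepsilon\rceil\}$ gives the second theorem of Section 1.2.

*Proof.* Suppose that $f\ne g$ violate the bound. As before, both are nonconstant. The shared symbols define a matching $Z\subseteq\mathbb F_p^2$, of size at least $20m^3k^{1+17/m}$, on which
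$$f(1/(\xi-\theta))=g(1/(\eta-\theta)).$$
Let $\theta_j$, $f_j$ and $g_j$ be obtained from $\theta$, $f$ and $g$ by applying the $(j-1)$st power of the Frobenius automorphism, acting on coefficients in the case of $f$ and $g$. This automorphism fixes $\xi$ and $\eta$, so on $Z$ we have
$$f_j(1/(\xi-\theta_j))=g_j(1/(\eta-\theta_j))\qquad(1\le j\le m).$$
The $\theta_j$ are distinct. By Proposition 3.4, all these equations hold identically on an irreducible curve on which $x$ and $y$ are nonconstant.

We work on the smooth projective model of this curve. Write $\deg f/\deg g=a/b$ in lowest terms, and note that $a,b<k\le p$. Let $(\cdot)_0$ denote the divisor of zeros. Comparing poles in the $j$th equation gives
$$a\,(x-\theta_j)_0=b\,(y-\theta_j)_0.\tag{2}$$
Put
$$S=\frac{x-\theta_1}{x-\theta_2},\qquad T=\frac{y-\theta_1}{y-\theta_2}.$$
By (2) for $j=1,2$, the function $S^a/T^b$ has no zeros or poles, so it is a nonzero constant. Since $a$ and $b$ are coprime, there are a function $t$ and a constant $c\ne0$ with $S=t^b$ and $T=ct^a$. The functions $S$ and $T$ generate the function field, which is therefore $K(t)$.

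Let $\lambda=(\theta_3-\theta_1)/(\theta_3-\theta_2)$. By (2) for $j=3$, the equations $t^b=\lambda$ and $ct^a=\lambda$ have the same solutions. They have $b$ and $a$ solutions respectively, because $\lambda\ne0$ and $a,b<p$. Hence $a=b=1$, and then $c=1$.

Thus $S=T$, so $x=y$ on the curve. The first equation now gives $f=g$, a contradiction. ∎

**Remark 5.2.** Taking $m=\max\{50,\lceil\log k\rceil\}$ gives the bound $O(k\log^3k)$ over a field of size $n^{O(\log k)}$. These explicit codes have rate $\Omega(1/\log^3n)$ while correcting a permutation followed by $n/2$ insdel errors.

**Remark 5.3.** Following Con [5], one can use these points in Shamir's scheme with secret $f(0)$. Any $k-1$ shares are uniform and independent, so they reveal neither the secret nor the identities of their owners. Any $O_\varepsilon(k^{1+\varepsilon})$ shares determine the secret without their labels. Theorem 5.1 makes this gap-threshold scheme explicit, with shares of $O(\varepsilon^{-1}\log n)$ bits.

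## 6 Summary and Open Problems

We constructed explicit RS codes of dimension $n^{1-o(1)}$ that correct a $1-o(1)$ fraction of insdel errors over fields of linear size. Over fields of polynomial size, we also allowed permutations and came within a factor $O_\varepsilon(k^\varepsilon)$ of the least possible number of surviving symbols.

The method falls short of constant rate. To make the factor $\Delta^{17/m}$ in Proposition 3.4 constant, one needs $m$ of order $\log\Delta$, and the other losses grow with $m$. Three questions remain.

1. Is there an explicit RS code of constant rate, over a field of polynomial size, that corrects a constant fraction of insdel errors? Does the ordering (1) already have this property?
2. Can the codes constructed here be decoded in polynomial time up to the stated number of errors?
3. Does Theorem 5.1 have an analogue over prime fields of polynomial size?

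## Appendix A: Proof of Lemma 3.1

The argument follows [11]. We may assume that $r\ge M$, since otherwise the conclusion is immediate.

For a basis $u_1,\dots,u_M$ of $U$, let $W$ be the determinant of the matrix of derivatives $\big(u_i^{(l)}\big)$, with rows $0\le l<M$ and columns $1\le i\le M$. Then $\deg W\le ME$, and a change of basis multiplies $W$ by a nonzero constant.

Choose a monic basis with distinct degrees $\delta_1,\dots,\delta_M$. The coefficient of $x^{\sum_i\delta_i-\binom M2}$ in $W$ is
$$\det\big(\delta_i(\delta_i-1)\cdots(\delta_i-l+1)\big)_{l,i}=\prod_{i<i'}(\delta_{i'}-\delta_i).$$
This is nonzero in $K$ because every $\delta_i$ is less than $p$. Hence $W\ne0$.

Now fix $j$, and choose a basis in which at least $M/2$ elements are divisible by $(x-P_j)^r$. Each of the corresponding columns is divisible by $(x-P_j)^{r-M+1}$. So $W$ vanishes at $P_j$ to order at least $(M/2)(r-M+1)$. Summing over $j$ gives
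$$m\cdot\frac M2\,(r-M+1)\le ME,$$
and therefore $M\ge r+1-2E/m$. ∎
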